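\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{dichotomy}{Dichotomy}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Extreme values of cyclotomic zeta functions]
{An unweighted resonator for extreme values of cyclotomic zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bound of Bondarenko, Darbar, Hagen, Heap
and Seip for the maximum of a cyclotomic Dedekind zeta function on the
critical line. All coefficients of our resonator equal $1$, and the argument
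gains a factor $\sqrt2$ in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

The best known lower bounds for the maximum of the Riemann zeta function on
the critical line come from Soundararajan's resonance method \cite{S}. Put
\[
\LL(T)\coloneqq
\exp\bigg(\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\bigg).
\]
Building on the long resonators of Aistleitner \cite{A}, Bondarenko and Seip
\cite{BS1,BS2} proved that
\[
\max_{t\in[0,T]}|\zeta(\tfrac12+it)|\geqs \LL(T)^{c+o(1)},
\]
first with $c=1/\sqrt2$ and then with $c=1$. De la Bret\`eche and Tenenbaum
\cite{dlBT} reached $c=\sqrt2$.

Now let $\K=\mathbb{Q}(\omega_q)$, where $\omega_q$ is a primitive $q$th root
of unity. Writing $\chi'$ for the primitive character inducing $\chi$, we have
\cite[Thm.~4.3]{W}
\begin{equation}\label{factor}
\zeta_\K(s)=\zeta(s)\prod_{\substack{\chi \bmod q\\ \chi\neq\chi_0}}L(s,\chi').
\end{equation}
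The main theorem of Bondarenko, Darbar, Hagen, Heap and Seip \cite{BDHHS}
states that, for each $A>0$ and uniformly for $q\ll(\log\log T)^A$,
\begin{equation}\label{old}
\max_{t\in[0,T]}|\zeta_\K(\tfrac12+it)|\geqs \LL(T)^{(1+o(1))\sqrt{\phi(q)}}.
\end{equation}
Those authors expected that the ideas of \cite{dlBT} would supply a further
factor $\sqrt2$. Our purpose is to give a simpler proof of \eqref{old}, and
this factor comes with it.

\begin{theorem}\label{main}
Fix $A>0$ and let $\K=\mathbb{Q}(\omega_q)$. As $T\to\infty$, we have
\[
\max_{t\in[0,T]}|\zeta_\K(\tfrac12+it)|\geqs
\exp\bigg((1+o(1))\sqrt{2\phi(q)}
\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\bigg)
\]
uniformly for $q\ll(\log\log T)^A$.
\end{theorem}

Taking $q=4$ and using \eqref{factor}, we get the dichotomy of \cite{BDHHS}
for a single character.

\begin{dichotomy}
Let $\chi$ be the non-principal character modulo $4$ and fix $0<c<2-\sqrt2$.
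For each large $T$, either
\[
\max_{t\in[0,T]}|L(\tfrac12+it,\chi)|\geqs\LL(T)^{c}
\quad\text{or}\quad
\max_{t\in[0,T]}|\zeta(\tfrac12+it)|\geqs\LL(T)^{2-c+o(1)}.
\]
\end{dichotomy}

The proof in \cite{BDHHS} starts from a multiplicative weight and uses
Rankin's trick twice, once to cut down the support and once to shorten a
divisor sum. It then merges nearby frequencies, so that the mean square of the
resonator can be bounded from above. The same three steps occur in the recent
work of Chen and Zhao \cite{CZ} on Rankin--Selberg $L$-functions. Merging and
Rankin's trick also occur in the preprint \cite{F}, which states \eqref{old}
with $\phi(q)$ in place of $\sqrt{\phi(q)}$.\footnote{We have not been able to
verify that statement, and we do not use it. The asymptotic count of primes in
the $k$th interval in \cite[Sec.~3.1]{F} requires $k=o(\log\log N)$, whereas
$k$ runs up to $(\log\log N)^{\gamma\phi(q)}$ there.}

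We avoid all three steps. Let $D$ be a Dirichlet series with nonnegative
coefficients, and let $R(t)=\sum_{m\in\M}m^{-it}$. Suppose that
\[
|D(t)|^2R(t)-\lambda R(t)
\]
also has nonnegative coefficients. This says that \emph{every row} of a
certain GCD-type matrix has sum at least $\lambda$. For any weight with
nonnegative Fourier transform, the mean square of $DR$ is then at least
$\lambda$ times that of $R$. Hence the mean square of $R$ never has to be
bounded from above, and it does not matter how the frequencies cluster. To
make every row large, we let the elements of $\M$ involve \emph{exactly} a
prescribed number of primes from each of several intervals. Both $|\M|$ and
$\lambda$ are then read off from products of binomial coefficients. Finally,
we obtain $D$ by smoothing $\zeta_\K$ with a Gaussian. One trivial estimate
then replaces the $q$-dependent kernel, the convexity bound and the residue
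bound used in \cite{BDHHS}.

The ingredients have precedents, and our contribution is to combine them in
this way. The intervals of primes and the quotas proportional to $1/j^2$ are
from \cite{BS1}. From \cite{dlBT} we take the use of the squared modulus, of
three exponents for each prime, and of intervals with ratio close to $1$, as
well as the size of the numbers $\ell_j$ below. Dong, Song, Wang, Zhang and
Zhao \cite[Lemma~4.1]{DSWZZ}, working on quadratic character sums, fix the
number of primes from each interval in order to control each row of a GCD sum.
Our Lemmas~\ref{size} and~\ref{rows} are a version of their construction with
exponents $\pm1$ and with the coefficients of $\zeta_\K$. Aistleitner, Mahatab
and Munsch \cite{AMM} compare the two resonance integrals by positivity alone,
using a completely multiplicative resonator on the $1$-line. Similar
coefficientwise inequalities underlie the linear programming bounds for codes
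\cite{NS}. Lemma~\ref{smooth} is a Gaussian variant of the convolution
argument of \cite{BS2}; compare also \cite[Lemma~2.3]{CZ}.

The set $\M$ is built in Section~\ref{sec:gcd}, and Theorem~\ref{main} is
deduced in Section~\ref{sec:proof}. Apart from \eqref{factor}, the only
arithmetic result we quote is the Siegel--Walfisz theorem \cite[Ch.~22]{D}, in
the form
\begin{equation}\label{SW}
\#\{p\leqs y:\ p\equiv1 \bmod q\}\sim\frac{y}{\phi(q)\log y}
\qquad(y\to\infty),
\end{equation}
uniformly for $q\leqs(\log y)^A$.

We write $\log_k$ for the $k$-fold iterated logarithm and put
$d\coloneqq\phi(q)$. After increasing $A$, we may assume that
$q\leqs(\log_2T)^A$. We fix $b\in(1,2]$; the choice $b=2$ is enough for
\eqref{old}. Throughout, $T$ is large, and asymptotic notation refers to
$T\to\infty$. It may depend on $A$ and $b$, but is uniform in all other
parameters.

\section{GCD-type sums with large rows}\label{sec:gcd}

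Write $\zeta_\K(s)=\sum_{n\geqs1}a(n)n^{-s}$. The function $a(n)$ counts the
ideals of norm $n$, so it is nonnegative and multiplicative. By
\eqref{factor}, we have $a(p)=d$ for all primes $p\equiv1\bmod q$. Set
\[
V\coloneqq\sqrt{\frac{2d\log T\log_3T}{b\log_2T}},\qquad
x\coloneqq d\log T\log_2T,\qquad
J\coloneqq\Big\lfloor\frac{\log_2T}{\log_3T}\Big\rfloor,
\]
and note that $V=(\log T)^{1/2+o(1)}$ and $\sum_{j\leqs J}1/j\sim\log_3T$.

For $1\leqs j\leqs J$, let $P_j$ consist of the primes $p\equiv1\bmod q$ in
$(b^jx,b^{j+1}x]$. Every $y\in[x,b^{J+1}x]$ satisfies
$\log_2T\leqs\log y\leqs(1+o(1))\log_2T$, so \eqref{SW} gives
\[
N_j\coloneqq|P_j|\sim(b-1)b^j\log T.
\]
Put
\[
k_j\coloneqq\Big\lfloor\frac{\log T}{(b-1)j^2\log_3T}\Big\rfloor,\qquad
\ell_j\coloneqq\Big\lfloor\frac{V}{j\log_3T}\Big\rfloor.
\]
Then $k_j=(\log T)^{1+o(1)}$, $\ell_j=(\log T)^{1/2+o(1)}$ and $k_j=o(N_j)$.
Moreover,
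\begin{equation}\label{balance}
\sum_{j\leqs J}\ell_j\sim V
\qquad\text{and}\qquad
\frac{2d^2k_jN_j}{b^{j+1}x}\sim\frac{2d\log T}{bj^2\log_2T\log_3T}\sim\ell_j^2.
\end{equation}

Let $\M$ be the set of rational numbers
\[
m=\prod_{j\leqs J}\prod_{p\in P_j}p^{\varepsilon_p},\qquad
\varepsilon_p\in\{-1,0,1\},
\]
such that, for each $j$, exactly $k_j$ of the primes $p\in P_j$ have
$\varepsilon_p\neq0$.

\begin{lemma}\label{size}
We have $|\M|\leqs T^{\theta+o(1)}$, where
$\theta\coloneqq(\log b)/(b-1)<1$.
\end{lemma}

\begin{proof}
By unique factorisation,
\[
|\M|=\prod_{j\leqs J}2^{k_j}\binom{N_j}{k_j}
\leqs\prod_{j\leqs J}\Big(\frac{2eN_j}{k_j}\Big)^{k_j}.
\]
Since $N_j/k_j\ll b^jj^2\log_3T$, it follows that
\begin{align*}
\log|\M|&\leqs\frac{\log T}{(b-1)\log_3T}
\sum_{j\leqs J}\frac{j\log b+2\log j+O(\log_4T)}{j^2}\\
&=(\theta+o(1))\log T.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{rows}
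Let $X\coloneqq\exp((\log T)^{3/5})$. For every $m\in\M$,
\[
\sum_{\substack{1\leqs u,v\leqs X\\ mu/v\in\M}}\frac{a(u)a(v)}{\sqrt{uv}}
\geqs e^{(2+o(1))V}.
\]
\end{lemma}

\begin{proof}
We alter $m$ within each $P_j$ as follows. Among the $k_j$ primes that occur
in $m$, choose $\ell_j$ and give them exponent $0$. Among the $N_j-k_j$ primes
that do not occur in $m$, choose $\ell_j$ and give each of them exponent $1$
or $-1$. This produces
\[
\prod_{j\leqs J}\binom{k_j}{\ell_j}\binom{N_j-k_j}{\ell_j}2^{\ell_j}
\]
distinct elements of $\M$. Write each of them as $mu/v$ with coprime positive
integers $u,v$. Every altered exponent has moved by exactly $1$, so $uv$ is a
product of distinct primes, $2\ell_j$ from each $P_j$. Hence
$\log(uv)\ll V\log_2T=o(\log X)$, and
\[
\frac{a(u)a(v)}{\sqrt{uv}}=\prod_{p\mid uv}\frac{d}{\sqrt p}
\geqs\prod_{j\leqs J}\Big(\frac{d^2}{b^{j+1}x}\Big)^{\ell_j}.
\]
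By Stirling's formula, $\binom n\ell^{1/\ell}\sim en/\ell$ when
$\ell\to\infty$ and $\ell=o(n)$. The sum in the lemma is therefore at least
\[
\prod_{j\leqs J}\bigg((1+o(1))\,\frac{ek_j}{\ell_j}\cdot\frac{eN_j}{\ell_j}
\cdot\frac{2d^2}{b^{j+1}x}\bigg)^{\ell_j}
=\prod_{j\leqs J}\big(e^2+o(1)\big)^{\ell_j}=e^{(2+o(1))V},
\]
where both equalities come from \eqref{balance}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We begin with the resonance inequality. It holds for any nonempty finite set
$\M$ of positive real numbers and any $T\geqs2$.

\begin{lemma}\label{resonance}
Let $D(t)=\sum_{n\geqs1}c(n)n^{-it}$, where $c(n)\geqs0$ and $D(0)<\infty$.
Then
\[
\min_{m\in\M}\sum_{\substack{u,v\geqs1\\ mu/v\in\M}}c(u)c(v)
\leqs\max_{1\leqs|t|\leqs T/2}|D(t)|^2+\frac{4D(0)^2|\M|}{T}.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\lambda$. Let
$R(t)\coloneqq\sum_{m\in\M}m^{-it}$ and $\Phi(t)\coloneqq\max(1-2|t|/T,0)$.
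For $y>0$ we have
\[
\Psi(y)\coloneqq\int_\R y^{-it}\Phi(t)\,dt
=\frac T2\bigg(\frac{\sin(\frac T4\log y)}{\frac T4\log y}\bigg)^2\geqs0,
\]
with $\Psi(1)=T/2$. The diagonal terms give
\[
I\coloneqq\int_\R|R(t)|^2\Phi(t)\,dt=\sum_{m,n\in\M}\Psi\Big(\frac mn\Big)
\geqs\frac{T|\M|}{2}.
\]
In the next expansion all terms are nonnegative, and we keep those for which
$m\coloneqq m'v/u$ belongs to $\M$:
\begin{align*}
\int_\R|D(t)R(t)|^2\Phi(t)\,dt
&=\sum_{m',n\in\M}\ \sum_{u,v\geqs1}c(u)c(v)\Psi\Big(\frac{m'v}{nu}\Big)\\
&\geqs\sum_{m,n\in\M}\Psi\Big(\frac mn\Big)
\sum_{\substack{u,v\geqs1\\ mu/v\in\M}}c(u)c(v)\geqs\lambda I.
\end{align*}
On the other hand, using $|D(t)R(t)|\leqs D(0)|\M|$ for $|t|<1$, we see that
the same integral is at most
\[
I\max_{1\leqs|t|\leqs T/2}|D(t)|^2+2D(0)^2|\M|^2.
\]
Dividing by $I$ proves the lemma.
\end{proof}

From now on we take
\[
c(n)\coloneqq\frac{a(n)}{\sqrt n}\exp\Big(-\frac{(\log n)^2}{4H}\Big),
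\qquad H\coloneqq(\log T)^{4/5}.
\]
Let $Z$ be the maximum of $|\zeta_\K(\frac12+it)|$ on $[0,T]$. Since the
$a(n)$ are real, $Z$ is also the maximum on $[-T,T]$.

\begin{lemma}\label{smooth}
With these coefficients, $D(0)\leqs T^{o(1)}$, and $|D(t)|\leqs Z+o(1)$ for
$1\leqs|t|\leqs T/2$.
\end{lemma}

\begin{proof}
For $\sigma=\re s>0$, partial summation gives
$|\zeta(s)|\leqs|s|/|s-1|+|s|/\sigma$, and $|L(s,\chi')|\leqs q|s|/\sigma$
when $\chi\neq\chi_0$. Thus, by \eqref{factor},
\begin{equation}\label{trivial}
|\zeta_\K(s)|\leqs(4q|s|)^d
\qquad(\sigma\geqs\tfrac12,\ |s-1|\geqs\tfrac12).
\end{equation}
On the circle $|s-1|=\frac12$ this is at most $(6q)^d=e^{o(H)}$. Hence both
$\zeta_\K(\frac32)$ and, by Cauchy's formula, the residue $\rho$ of $\zeta_\K$
at its simple pole $s=1$ have modulus at most $e^{o(H)}$. Since
$\log n-(\log n)^2/(4H)\leqs H$, we get
$D(0)\leqs e^H\zeta_\K(\frac32)\leqs T^{o(1)}$.

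Next, the Gaussian integral
\[
\exp\Big(-\frac{(\log n)^2}{4H}\Big)
=\frac1i\sqrt{\frac H\pi}\int_{\re z=1}n^{-z}e^{Hz^2}\,dz
\]
and absolute convergence show that
\[
D(t)=\frac1i\sqrt{\frac H\pi}\int_{\re z=1}
\zeta_\K(\tfrac12+it+z)e^{Hz^2}\,dz.
\]
By \eqref{trivial} we may move the contour to $\re z=0$. We cross the pole at
$z=\frac12-it$ and obtain
\[
D(t)=\sqrt{\frac H\pi}\int_\R\zeta_\K(\tfrac12+i(t+y))e^{-Hy^2}\,dy
+2\sqrt{\pi H}\,\rho\,e^{H(1/2-it)^2}.
\]
Let $1\leqs|t|\leqs T/2$. The last term has modulus at most
$e^{-3H/4+o(H)}=o(1)$. As $\sqrt{H/\pi}\,e^{-Hy^2}$ has integral $1$, the
range $|y|\leqs T/2$ contributes at most $Z$ in modulus. For $|y|>T/2$, the
bound \eqref{trivial} gives
$|\zeta_\K(\frac12+i(t+y))|\leqs(12q|y|)^d\leqs e^{|y|}$, so this range
contributes $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma~\ref{resonance} to the set $\M$ of Section~\ref{sec:gcd}. For
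$n\leqs X$ we have $(\log n)^2/(4H)\leqs(\log T)^{2/5}=o(V)$, so
$c(n)\geqs e^{-o(V)}a(n)/\sqrt n$. By Lemma~\ref{rows}, the left-hand side in
Lemma~\ref{resonance} is therefore at least $e^{(2+o(1))V}$. Bounding the
right-hand side by Lemmas~\ref{size} and~\ref{smooth}, we find that
\[
e^{(2+o(1))V}\leqs(Z+o(1))^2+T^{\theta-1+o(1)}.
\]
Since $\theta<1$, this yields
\[
Z\geqs e^{(1+o(1))V}=\LL(T)^{(1+o(1))\sqrt{2\phi(q)/b}},
\]
uniformly for $q\leqs(\log_2T)^A$. The case $b=2$ is \eqref{old}, and
Theorem~\ref{main} follows because $b$ may be fixed arbitrarily close to $1$.
\end{proof}

\end{document}
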